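# The refined alternating sign matrix theorem by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof, about two pages long, of the refined alternating sign matrix theorem. A telescoping sum proves Fischer's formula for the number of monotone triangles. Her rotation identity then gives a reflection symmetry of a polynomial in one variable. Summing that polynomial $n-1$ times produces a polynomial of degree $2n-2$ that takes the refined counts as values and has $2n-2$ evident zeros. These zeros give the product formula.

## 1. The theorem, earlier proofs, and what is new

An *alternating sign matrix* (ASM) is a square matrix with entries $0,1,-1$ in which the nonzero entries of each row and column alternate in sign and sum to $1$. A boundary row or column has exactly one nonzero entry. Let $A_{n,i}$ be the number of $n\times n$ ASMs whose first row has its $1$ in column $i$. Write $(a)_m=a(a+1)\cdots(a+m-1)$.

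**Theorem.** For $1\le i\le n$,
$$
A_{n,i}=\frac{(i)_{n-1}\,(n+1-i)_{n-1}}{(n-1)!}\prod_{r=1}^{n-1}\frac{(3r-2)!}{(n+r-1)!}.
$$

Mills, Robbins and Rumsey conjectured this formula [MRR]. The formula for the total number of ASMs was proved by Zeilberger [Z1] and then by Kuperberg [K]. The refined formula was first proved by Zeilberger [Z2]. Its shortest known proofs follow two routes.

**The six-vertex model.** Zeilberger [Z2] and Colomo and Pronko [CP] evaluate the Izergin–Korepin determinant using orthogonal polynomials. Stroganov [S] instead derives from it a functional equation at a cube root of unity. He solves that equation by a Fourier expansion and passes through a differential equation to a recurrence for $A_{n,i}$. Razumov and Stroganov [RS] obtain the functional equation from recursion relations. These proofs all rest on spectral parameters and the Yang–Baxter equation.

**Monotone triangles.** Fischer [F3] starts from her operator formula [F2], whose proof she later simplified [F4]. She derives a linear system for the $A_{n,i}$ and shows that its solution space is one-dimensional, using Andrews's determinant for descending plane partitions [A]. She then checks that the conjectured numbers solve the system. In [F6] she condensed this route into a self-contained proof of six pages, the simplest complete proof known to me. Fischer and Konvalinka [FK] made the route bijective; descending plane partitions remain there as an auxiliary factor.

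**What is new.** We follow the second route and replace both of its hard steps by short arguments that, to my knowledge, are new.

1. *The operator formula is one telescoping identity, iterated* (equation (4)). The identity produces the inequalities defining a monotone triangle directly, including strictness along rows. It needs no extended summation operators, inclusion–exclusion or signed objects.
2. *The product formula follows by counting the zeros of one polynomial* (Lemma 4). This removes the rank computation, the matrix conjugation, the descending plane partition determinant, and the verification of a conjectured solution. The answer need not be known in advance.

The statements of Lemmas 1–3, and the vanishing property (3), are due to Fischer [F2, F3]. The proof of Lemma 2 is a compressed form of her argument with symmetric polynomials. Reading the refined counts from the outer diagonal of a triangle, as in Lemma 3, also comes from her work (see [F5, F6]). Finding a product formula through its zeros is in the spirit of [F1]. No result from these papers is assumed below.

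Throughout, $\binom xl=x(x-1)\cdots(x-l+1)/l!$ for integers $l\ge0$, and $\binom xl=0$ for $l<0$.

## 2. Counting monotone triangles

For strictly increasing integer sequences $l=(l_1,\dots,l_{n-1})$ and $k=(k_1,\dots,k_n)$, write $l\prec k$ if $k_p\le l_p\le k_{p+1}$ for all $p$. A *monotone triangle* with bottom row $k$ is a chain
$$k^{(1)}\prec k^{(2)}\prec\dots\prec k^{(n)}=k,$$
where the row $k^{(r)}$ is strictly increasing of length $r$.

On polynomials in $k_1,\dots,k_n$, let $E_p$ be the shift $k_p\mapsto k_p+1$, and put
$$D_p=1-E_p,\qquad W_{pq}=1-E_pD_q .$$
All these operators commute. Define
$$
V_n=\det\left[\binom{k_p}{q-1}\right]_{p,q=1}^n,\qquad M_n=\Bigl(\prod_{1\le p<q\le n}W_{pq}\Bigr)V_n .
$$
The polynomial $V_n$ is antisymmetric and has total degree at most $\binom n2$.

**Lemma 1.** For integers $k_1<\dots<k_n$, the number of monotone triangles with bottom row $k$ is $M_n(k)$.

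*Proof.* Since $M_1=1$, it suffices to show that $M_n(k)=\sum_{l\prec k}M_{n-1}(l)$ for $n\ge2$. Put $F_p=D_1\cdots D_pM_n$, so that $F_0=M_n$.

The operator $D_p$ changes the entries in row $p$ of the determinant to $-\binom{k_p}{q-2}$. Expansion along the first column therefore gives $D_1\cdots D_{n-1}V_n=V_{n-1}$. Each $W_{pn}$ fixes polynomials that do not involve $k_n$. Hence
$$
F_{n-1}(k_1,\dots,k_n)=M_{n-1}(k_1,\dots,k_{n-1}). \tag{1}
$$

Now fix $1\le p<n$, and display only the arguments in positions $p$ and $p+1$. By definition,
$$
F_{p-1}(l,b)-F_{p-1}(l+1,b)=F_p(l,b). \tag{2}
$$
The operator $W_{p+1,p}\prod_{r<s}W_{rs}$ is unchanged when the indices $p$ and $p+1$ are exchanged, and so is $D_1\cdots D_{p-1}$. Thus
$$W_{p+1,p}F_{p-1}=F_{p-1}-E_{p+1}F_p$$
is antisymmetric in $k_p,k_{p+1}$. It vanishes when they are equal, so
$$
F_{p-1}(b,b)=F_p(b,b+1). \tag{3}
$$
For integers $a\le b$, sum (2) over $a\le l<b$ and add (3):
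$$
F_{p-1}(a,b)=\sum_{l=a}^{b}F_p\bigl(l,\ \max(b,l+1)\bigr). \tag{4}
$$

Starting from $F_0(k)$, apply (4) for $p=1,\dots,n-1$ in turn, and call the summation variables $l_1,\dots,l_{n-1}$. Their ranges are
$$
k_1\le l_1\le k_2,\qquad \max(k_p,\,l_{p-1}+1)\le l_p\le k_{p+1}\quad(p\ge2).
$$
The condition $a\le b$ holds at each step, because $l_{p-1}\le k_p<k_{p+1}$. These ranges say exactly that $l$ is strictly increasing and $l\prec k$. By (1), the final summand is $M_{n-1}(l)$. ∎

**Lemma 2.** As polynomials, $M_n(k_1,\dots,k_n)=(-1)^{n-1}M_n(k_2,\dots,k_n,k_1-n)$.

*Proof.* In a nonzero antisymmetric polynomial each monomial has $n$ distinct exponents, so the degree is at least $\binom n2$. Let $e_r$ be the elementary symmetric polynomial of degree $r\ge1$. Then $e_r(D_1,\dots,D_n)V_n$ is antisymmetric of degree less than $\binom n2$, so it is zero. Consequently, for any polynomials $S,T$ in the shifts,
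$$
\prod_{q=1}^n(S+TD_q)\,V_n=S^nV_n .
$$
Since $W_{1q}=1-E_1D_q$ and $W_{q1}=E_1+D_1D_q$, this gives
$$
\prod_{q=1}^nW_{1q}\,V_n=V_n,\qquad \prod_{q=1}^nW_{q1}\,V_n=E_1^nV_n . \tag{5}
$$

Put $\Omega=\prod_{2\le p<q\le n}W_{pq}$ and $N=M_n(k_2,\dots,k_n,k_1)$. By the definition of $M_n$ and the antisymmetry of $V_n$,
$$
M_n=\Omega\prod_{q=2}^nW_{1q}\,V_n,\qquad N=(-1)^{n-1}\,\Omega\prod_{q=2}^nW_{q1}\,V_n .
$$
So (5) yields $W_{11}M_n=\Omega V_n$ and $W_{11}N=(-1)^{n-1}E_1^n\Omega V_n$. The operator $W_{11}=1-E_1D_1$ is injective, because $E_1D_1$ lowers the degree in $k_1$. Therefore $N=(-1)^{n-1}E_1^nM_n$. Replace $k_1$ by $k_1-n$. ∎

## 3. A polynomial with a reflection symmetry

Given an $n\times n$ ASM, let $k^{(r)}$ list the positions of the $1$s in the sum of its first $r$ rows. The column conditions say that these sums are $0$–$1$ vectors, the last being all $1$s. The row conditions say that $k^{(r)}$ has length $r$ and that consecutive lists interlace. This is the standard bijection [MRR] between ASMs and monotone triangles with bottom row $(1,\dots,n)$.

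From now on, write
$$m=n-1,\qquad a_j=A_{n,j+1}\quad(0\le j\le m).$$
The entry $n$ occurs exactly $j+1$ times in the triangle if and only if the last column of the ASM has its $1$ in row $n-j$. By the symmetries of the square, there are $a_j$ such triangles, and $a_j=a_{m-j}$.

**Lemma 3.** The polynomial $Q(x)=\sum_{l=0}^m(-1)^la_l\binom xl$ satisfies
$$
Q(x)=(-1)^mQ(2m-x). \tag{6}
$$

*Proof.* Let $x$ be a negative integer, and consider the monotone triangles with bottom row $(1,\dots,m,m-x)$. By interlacing, only the last entry of a row can exceed $m$. Lowering every entry greater than $n$ to $n$ therefore gives a monotone triangle with bottom row $(1,\dots,n)$.

Suppose the resulting triangle contains $n$ exactly $l+1$ times. Its preimages are obtained by replacing the bottom $n$ with $m-x$, and the other $l$ copies, from top to bottom, with any weakly increasing sequence from $\{n,\dots,m-x\}$. This set has $-x$ elements, so the number of preimages is $\binom{-x+l-1}{l}=(-1)^l\binom xl$. In total there are $Q(x)$ triangles.

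Replacing each entry $v$ by $n-v$ and reversing each row maps these triangles bijectively to those with bottom row $(x+1,1,\dots,m)$. By Lemma 1,
$$
Q(x)=M_n(1,\dots,m,m-x)=M_n(x+1,1,\dots,m). \tag{7}
$$
This holds for all negative integers $x$, hence identically. By Lemma 2, the last expression equals $(-1)^mM_n(1,\dots,m,x-m)$. By the first equality in (7), that is $(-1)^mQ(2m-x)$. ∎

## 4. The two symmetries force the product formula

**Lemma 4.** Let $a_0,\dots,a_m$ be any numbers such that $a_j=a_{m-j}$ and such that $Q(x)=\sum_{l=0}^m(-1)^la_l\binom xl$ satisfies (6). Then, for some constant $C$,
$$
a_j=C\binom{m+j}{m}\binom{2m-j}{m}\qquad(0\le j\le m).
$$

*Proof.* Let $\Delta f(x)=f(x+1)-f(x)$. We use the rules
$$
\Delta^r\binom xl=\binom x{l-r},\qquad \Delta^r\bigl[f(c-x)\bigr]=(-1)^r(\Delta^rf)(c-r-x).
$$
Define
$$
R(x)=\sum_{l=0}^m(-1)^la_l\binom{x}{m+l}.
$$
Then $R$ has degree at most $2m$, vanishes at $0,1,\dots,m-1$, and satisfies $\Delta^mR=Q$.

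*The numbers $a_j$ are values of $R$.* For $0\le j\le m$, apply $\Delta^{m-j}$ to (6), set $x=0$, and cancel $(-1)^{m-j}$. This gives
$$
a_{m-j}=\sum_{l=0}^m(-1)^{m-l}a_l\binom{m+j}{l-m+j}.
$$
Replace $l$ by $m-l$, and use the symmetry of the sequence $a$ on both sides:
$$
a_j=\sum_{l=0}^m(-1)^la_l\binom{m+j}{j-l}=R(m+j). \tag{8}
$$

*The polynomial $R$ is symmetric.* Let $G(x)=R(x)-R(3m-x)$. By (6),
$$\Delta^mG(x)=Q(x)-(-1)^mQ(2m-x)=0,$$
so $G$ has degree less than $m$. By (8), $G(m+j)=a_j-a_{m-j}=0$ for $j=0,\dots,m$. Hence $G=0$.

It follows that $R$ also vanishes at $3m,3m-1,\dots,2m+1$. We now have $2m$ distinct zeros of a polynomial of degree at most $2m$, so
$$R(x)=C\binom xm\binom{3m-x}m .$$
Set $x=m+j$ and use (8). ∎

**Proof of the theorem.** Let $A_n$ be the number of $n\times n$ ASMs, with $A_0=1$. If an ASM has a $1$ in its top left corner, deleting its first row and column leaves an arbitrary ASM of order $m$. So $a_0=A_m$, and Lemmas 3 and 4 give
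$$
A_{n,j+1}=A_m\binom{m+j}{m}\binom{2m-j}{m}\Big/\binom{2m}{m}. \tag{9}
$$
Counting the $(2m+1)$-element subsets of $\{0,\dots,3m\}$ by their median $m+j$ shows that
$$\sum_{j=0}^m\binom{m+j}m\binom{2m-j}m=\binom{3m+1}{2m+1}.$$
Summing (9) over $j$, and then using induction on $m$, we obtain
$$
\frac{A_{m+1}}{A_m}=\frac{(3m+1)!\,m!}{(2m)!\,(2m+1)!},\qquad A_m=\prod_{r=1}^m\frac{(3r-2)!}{(m+r-1)!}.
$$
With $i=j+1$, equation (9) now reads
$$
A_{n,i}=(i)_m\,(n+1-i)_m\,\frac{A_m}{(2m)!}
=\frac{(i)_m\,(n+1-i)_m}{m!}\prod_{r=1}^m\frac{(3r-2)!}{(m+r)!}.
$$
Since $m=n-1$, this is the theorem. ∎

## 5. An example and a corollary

For $n=3$ we have $(a_0,a_1,a_2)=(2,3,2)$ and $Q(x)=(x-2)^2-2$. The polynomial $R(x)=2\binom x2-3\binom x3+2\binom x4$ takes the values
$$0,\ 0,\ 2,\ 3,\ 2,\ 0,\ 0$$
at $x=0,\dots,6$. The first two zeros come from the definition of $R$, and the last two from its symmetry.

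The second enumeration in [F3] also follows. For $k\ge n$, put $x=m-k$ in (7). The number of monotone triangles with bottom row $(1,\dots,n-1,k)$ is then
$$
\sum_{i=1}^nA_{n,i}\binom{i+k-n-1}{i-1}.
$$
The partial-sum map of Section 3 identifies these triangles with certain $n\times k$ matrices. They obey the ASM conditions, except that each of the columns $n,\dots,k-1$ has sum $0$ and first nonzero entry, if any, equal to $1$. Substituting the formula for $A_{n,i}$ gives [F3, Theorem 2].
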